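\documentclass[12pt,twoside,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Tscr}{\mathscr{T}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[A short proof of an obstruction to regularity]{A short proof of the Duarte--Graxinha obstruction for non-compact random Schr\"odinger cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duarte and Graxinha showed, for a class of unbounded random potentials, that heavy tails rule out a corresponding modulus of continuity for the integrated density of states. We derive their theorem from a few lines of linear algebra applied to a word of three letters. The same argument shows that the modulus fails near every energy in the spectrum, which answers one of their questions.
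\end{abstract}

\maketitle

\section{Introduction}

Let $(x_j)_{j\in\Z}$ be independent real random variables whose common law $\nu$ has a finite logarithmic moment,
\begin{equation}\label{log moment}
\int\log(1+|v|)\,d\nu(v)<\infty .
\end{equation}
For each energy $t\in\C$ they generate a random Schr\"odinger cocycle, with iterates
\[
A^m_t:=S_{x_m-t}\cdots S_{x_1-t},\qquad
S_v:=\begin{bmatrix} v&-1\\ 1&0\end{bmatrix}.
\]
Write $\mu_t$ for the law of $S_{x_1-t}$. By the theorem of Furstenberg and Kesten~\cite{FK60}, for each $t$ we have, almost surely,
\begin{equation}\label{FK}
\lim_{m\to\infty}\frac1m\log\norm{A^m_t}
=\lim_{m\to\infty}\frac1m\,\EE\log\norm{A^m_t}=:L_1(\mu_t).
\end{equation}
Le Page~\cite{LP89} proved H\"older continuity of the Lyapunov exponent $L_1$ for families of random cocycles, assuming irreducibility, a spectral gap and an exponential moment. We are concerned with what happens when the moment assumption is dropped.

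The Schr\"odinger operator on $\ell^2(\Z)$ with potential $(x_j)$, truncated to the sites $1,\dots,m$, is the symmetric matrix
\[
H_m=V-T,\qquad (Vf)_j=x_jf_j,\qquad (Tf)_j=f_{j-1}+f_{j+1},
\]
where $f_0=f_{m+1}=0$. Note that $\norm{T}\le2$ in the Euclidean norm. The integrated density of states (IDS) is the almost sure limit
\begin{equation}\label{IDS}
N(E):=\lim_{m\to\infty}\frac1m\,\#\{\text{eigenvalues of $H_m$ in }(-\infty,E]\}.
\end{equation}
It equals the fibered rotation number of the cocycle, and it is tied to the Lyapunov exponent by the Thouless formula
\begin{equation}\label{Thouless}
L_1(\mu_t)=\int\log|t-s|\,dN(s),\qquad t\in\C .
\end{equation}

The classical way of limiting the regularity of $N$ is due to Halperin and was made rigorous by Simon and Taylor~\cite{ST85}. One cuts off an exponentially decaying bound state, places copies of it in separated blocks, and counts these approximate eigenvectors. Duarte, Klein and Santos~\cite{DKS} applied the method over a Markov shift. A dynamical counterpart, based on matchings and on the winding of projective curves, was developed in~\cite{BD23,BCDFK}.

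Duarte and Graxinha~\cite{DG} used the dynamical method to obtain Theorem~\ref{main} below, for potentials taking values $\pm v_n$ with $v_n\to\infty$. Theirs is the only earlier proof that we know. They locate a heteroclinic connection, bound winding speeds from below and extend the theory of matchings, in order to show that a word of seven letters makes a full turn over an energy interval of length $O(1/v_n)$. They add up these turns for compactly supported approximations of $\nu$, using~\cite{BCDFK}. They then pass to the limit by means of a uniform log-H\"older estimate and a continuity theorem for Lyapunov exponents.

\medskip

In this note we replace those steps by one identity. If the potential reads $(b,a,b)$ around the site $j$, then the coordinate vector $e_j$ satisfies
\[
(H_m-a)(H_m-b)\,e_j=T^2e_j .
\]
The right side has norm at most $4$, while $(H_m-b)e_j$ has norm at least $|b-a|$. We shall see that each occurrence of the word therefore accounts for an eigenvalue within $4/|b-a|$ of $a$. Taking $b=v_n$ proves the theorem.

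Counting approximate eigenvectors is the idea of Halperin and Simon--Taylor; compare \cite[Lemma A.3.2]{ST85}. Enclosing a fixed block between two rare large values is the idea of~\cite{DG}. For infinite barriers, it is known from the study of binary alloys and quantum percolation that the eigenvalues of finite clusters produce jumps of the IDS~\cite{KE72,Ves05}; see~\cite{SM} for bounds on the IDS with one large finite barrier height. Up to a scalar, $(H_m-b)e_j$ is such a cluster state corrected to first order in $1/(b-a)$. Our contribution is the observation that this correction suffices for the theorem of~\cite{DG}, and that it can be made for all occurrences at once, without decay estimates or separation into blocks.

\section{Main results}

We keep the terminology of~\cite{DG}.

\begin{definition}
A \emph{moment profile} is a continuous, strictly increasing and unbounded function $\varphi\colon(1,\infty)\to(0,\infty)$. The \emph{$\varphi$-moment} of $\mu_t$ is $\int\varphi(\log\norm{g})\,d\mu_t(g)$. The modulus of continuity $\omega=\Tscr_2(\varphi)$ is given by $\omega(0)=0$ and
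\[
\omega(r)=\varphi\bigl(\log\tfrac1r\bigr)^{-2},\qquad 0<r<1/e .
\]
\end{definition}

\begin{definition}
We say that $N$ has \emph{modulus $\omega$ near $E$} if there is $C<\infty$ such that $|N(s)-N(t)|\le C\,\omega(|s-t|)$ for all $s,t$ in some neighborhood of $E$. When this holds for every $E\in\R$, we call $\omega$ a \emph{local modulus of continuity} of $N$.
\end{definition}

\begin{theorem}[{Duarte--Graxinha \cite[Theorem 2.1]{DG}}]\label{main}
Let $\varphi$ and $\psi$ be moment profiles with $r\le\psi(r)\le\varphi(r)$ for $r>1$. Suppose that
\begin{enumerate}
\item the potential has law $\nu=\sum_{n\ge1}\frac{p_n}{2}(\delta_{v_n}+\delta_{-v_n})$;
\item $\sum_n p_n=1$ and $0<\limsup_n p_{n-1}/p_n\le1$;
\item $v_n>0$ and $v_{n+1}-v_n>4$ for all $n$, and both $v_n$ and $v_n-v_{n-1}$ tend to infinity;
\item the $\psi$-moment of $\mu_t$ is bounded locally uniformly in $t$;
\item $p_n\,\varphi(\log v_n)\to\infty$.
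\end{enumerate}
Then $\Tscr_2(\varphi)$ is not a local modulus of continuity of $N$.
\end{theorem}

\begin{remark}
Since $\psi(r)\ge r$ and $1+|v|\le2\norm{S_v}$, hypothesis (4) at $t=0$ implies~\eqref{log moment}. In~\cite{DG} the function $N$ is described as the fibered rotation number, as the unique distribution function satisfying~\eqref{Thouless}, and as the limit~\eqref{IDS}. The Appendix proves, under~\eqref{log moment} alone, that this limit exists and that the three descriptions agree. Hence the theorem holds with each of them.
\end{remark}

The method needs fewer hypotheses and gives a stronger conclusion.

\begin{theorem}\label{everywhere}
Let $\nu$ satisfy~\eqref{log moment} and let $\varphi$ be a moment profile. Suppose that there are real numbers $b_n$ with
\[
|b_n|\to\infty\qquad\text{and}\qquad \nu(\{b_n\})\,\varphi(\log|b_n|)\to\infty .
\]
If $a$ is an atom of $\nu$, then there is no point of $[a-2,a+2]$ near which $N$ has modulus $\Tscr_2(\varphi)$.
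\end{theorem}

In Theorem~\ref{main} the support of $\nu$ consists of atoms. The spectrum of the operator on $\ell^2(\Z)$ lies within distance $2$ of this support, because the off-diagonal part has norm $2$. So the modulus fails near every energy in the spectrum, and \cite[Question 2.2]{DG} has an affirmative answer.

The consequences for $L_1$ in \cite[Corollaries 2.2 and 2.3]{DG} are deduced there from Theorem~\ref{main}, formula~\eqref{Thouless} and known properties of the Hilbert transform. We do not repeat that deduction.

\section{Proofs of the main results}

The following lemma holds for arbitrary real numbers $x_1,\dots,x_m$. We abbreviate $H=H_m$.

\begin{lemma}\label{barrier}
Given real numbers $E\ne b$, let $B:=\{j: x_j=b\}$ and
\[
F:=\{\,f\in\R^m:\ f=0\text{ on }B,\ \ (H-E)f=0\text{ outside }B\,\}.
\]
Then $H$ has at least $\dim F$ eigenvalues in $[E-\varepsilon,E+\varepsilon]$, where $\varepsilon:=4/|b-E|$.
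\end{lemma}

\begin{proof}
For $f\in F$ put
\[
g:=(H-E)f,\qquad u:=(H-b)f=(E-b)f+g .
\]
The vector $g$ is supported in $B$, where it coincides with $-Tf$. Hence $g\perp f$, $\norm{g}\le2\norm{f}$ and $(H-b)g=-Tg$. It follows that $\norm{u}\ge|b-E|\,\norm{f}$, so the vectors $u$ form a space of dimension $\dim F$. On this space
\[
\norm{(H-E)u}=\norm{(H-b)g}=\norm{Tg}\le4\norm{f}\le\varepsilon\norm{u}.
\]
If fewer than $\dim F$ eigenvalues lay in $[E-\varepsilon,E+\varepsilon]$, some $u\ne0$ in the space would be orthogonal to all their eigenvectors. It would then satisfy $\norm{(H-E)u}>\varepsilon\norm{u}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $k$ with $p_k>0$ and set $a:=-v_k$. Apply Lemma~\ref{barrier} with $E=a$ and $b=v_n$, so that $\varepsilon<4/v_n$. If $1<j<m$ and
\[
(x_{j-1},x_j,x_{j+1})=(v_n,\,a,\,v_n),
\]
then $(H-a)e_j=-e_{j-1}-e_{j+1}$, and so $e_j\in F$. By Birkhoff's ergodic theorem, such sites $j$ almost surely have frequency $p_kp_n^2/8$. Dividing by $m$ and letting $m\to\infty$, we obtain from~\eqref{IDS}
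\begin{equation}\label{increment}
N\Bigl(a+\frac4{v_n}\Bigr)-N\Bigl(a-\frac4{v_n}\Bigr)\ge\frac{p_k\,p_n^2}{8}.
\end{equation}

Suppose that $N$ has modulus $\omega=\Tscr_2(\varphi)$ near $a$, with constant $C$. Cut the interval in~\eqref{increment} into eight pieces of length $1/v_n$. For large $n$, the left side is then at most $8C\,\omega(1/v_n)=8C\,\varphi(\log v_n)^{-2}$. Therefore
\[
\bigl(p_n\,\varphi(\log v_n)\bigr)^2\le 64\,C/p_k
\]
for all large $n$, which contradicts (5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{everywhere}]
The points near which $N$ has a given modulus form an open set. It is therefore enough to treat the energies
\[
E=a-2\cos\theta,\qquad \theta=\pi l/q,\qquad l,q\in\Z,\quad 0<l<q,
\]
which are dense in $[a-2,a+2]$. Fix one of them, and let $b=b_n$ with $n$ so large that $b\ne a$ and $|b-E|>|b|/2$.

To each occurrence $(x_j,\dots,x_{j+q})=(b,a,\dots,a,b)$ in $(x_1,\dots,x_m)$ attach the nonzero vector $f$ with $f_{j+i}=\sin(i\theta)$ for $0<i<q$ and all other coordinates zero. We have $\sin(q\theta)=0$ and
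\[
\sin((i-1)\theta)+\sin((i+1)\theta)=(a-E)\sin(i\theta).
\]
Thus $(H-E)f$ is supported in $\{j,j+q\}$, and $f\in F$. Distinct occurrences give vectors with disjoint supports, so Lemma~\ref{barrier} and the ergodic theorem yield
\[
N\Bigl(E+\frac8{|b_n|}\Bigr)-N\Bigl(E-\frac8{|b_n|}\Bigr)\ge\nu(\{a\})^{q-1}\,\nu(\{b_n\})^2 .
\]
If $N$ had modulus $\Tscr_2(\varphi)$ near $E$, cutting into sixteen pieces would bound the left side by $16\,C\,\varphi(\log|b_n|)^{-2}$ for large $n$. This contradicts the hypothesis on $b_n$.
\end{proof}

\section{Appendix: Some facts about the IDS}

This appendix only reconciles the definitions of $N$. The arguments are the classical ones of Avron--Simon~\cite{AS83} and Craig--Simon~\cite{CS83} for the Thouless formula, and Sturm oscillation for the rotation number (compare~\cite{DS83}). We write them out because the potential is unbounded.

We use two textbook facts from potential theory.
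\begin{itemize}
\item[(P1)] If a probability measure $\rho$ on $\R$ has a finite logarithmic moment, then $U_\rho(t):=\int\log|t-s|\,d\rho(s)$ is subharmonic on $\C$ and continuous off $\R$, and $\Delta U_\rho=2\pi\rho$ as distributions.
\item[(P2)] Two subharmonic functions on $\C$ that agree Lebesgue almost everywhere are equal.
\end{itemize}
See \cite[Sections 2.7, 3.1 and 3.7]{Ran95}. There (P1) is stated for compact support. The general case follows because the part of $\rho$ outside $[-M,M]$ contributes a harmonic function on $|t|<M$.

For $\hat w\in\Pp^1$, let $K_m(E,\hat w)$ be the number of full turns of the curve $(-\infty,E]\ni t\mapsto A_t^m\hat w$ around the real projective line $\Pp^1$. The \emph{fibered rotation number} is the limit of $K_m(E,\hat w)/m$.

\begin{proposition}
Assume~\eqref{log moment}. There is a non-random continuous distribution function $N$ such that:
\begin{enumerate}
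\item almost surely, \eqref{IDS} holds for all $E\in\R$;
\item $N$ is the unique distribution function satisfying~\eqref{Thouless};
\item almost surely, $K_m(E,\hat w)/m\to N(E)$ for all $E$ and $\hat w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m\ge3$, and let $D_{i,j}$ be the determinant of $H_m-t$ restricted to the sites $i,\dots,j$. The three-term recursion for these determinants gives
\begin{equation}\label{dets}
A_t^m=\begin{bmatrix}D_{1,m}&-D_{2,m}\\ D_{1,m-1}&-D_{2,m-1}\end{bmatrix}.
\end{equation}

\emph{Items (1) and (2).} Let $\rho_m$ give mass $1/m$ to each eigenvalue of $H_m$, and let $t\notin\R$. By Cramer's rule, the ratios $D_{2,m}/D_{1,m}$, $D_{1,m-1}/D_{1,m}$ and $D_{2,m-1}/D_{1,m-1}$ are diagonal entries of resolvents of real symmetric matrices. Each has modulus at most $|\mathrm{Im}\,t|^{-1}$, so
\[
|D_{1,m}|\le\norm{A_t^m}\le\bigl(1+|\mathrm{Im}\,t|^{-1}\bigr)^2\,|D_{1,m}| .
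\]
Fix a countable dense set $Q\subset\C\setminus\R$. By~\eqref{FK}, almost surely
\begin{equation}\label{potentials}
U_{\rho_m}(t)=\frac1m\log|D_{1,m}|\longrightarrow L_1(\mu_t)\qquad\text{for all }t\in Q .
\end{equation}

Since $\norm{H_m-V}\le2$, the min-max principle pairs the eigenvalues of $H_m$ with $x_1,\dots,x_m$ at distance at most $2$. By the law of large numbers, almost surely, for all integers $M\ge1$,
\begin{equation}\label{tails}
\limsup_{m\to\infty}\int_{|s|>M+2}\log(1+|s|)\,d\rho_m(s)\le\int_{|v|>M}\log(3+|v|)\,d\nu(v).
\end{equation}
The right side tends to $0$ as $M\to\infty$.

Take a realization satisfying~\eqref{potentials} and~\eqref{tails}. Then $(\rho_m)$ is tight, and for $t\notin\R$ the continuous function $s\mapsto\log|t-s|$ is uniformly integrable with respect to these measures. Hence every weak limit point $\rho$ is a probability measure with a finite logarithmic moment, and $U_\rho(t)=L_1(\mu_t)$ on $Q$. By (P1), this determines $U_\rho$ off $\R$, and therefore determines $\rho$. Thus $\rho_m$ converges weakly, almost surely, to a non-random measure $\rho$. Any given non-real point can be included in $Q$, so $U_\rho(t)=L_1(\mu_t)$ on $\C\setminus\R$.

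The functions $t\mapsto2^{-k}\,\EE\log\norm{A_t^{2^k}}$ are nonnegative and, by~\eqref{log moment} and dominated convergence, continuous. They are subharmonic because $A^m_t$ is holomorphic in $t$. By submultiplicativity they decrease to $L_1(\mu_t)$, which is therefore subharmonic. Now (P2) gives $U_\rho(t)=L_1(\mu_t)\ge0$ on all of $\C$. In particular $\rho$ has no atoms, since $U_\rho=-\infty$ at an atom. Its distribution function $N$ is thus continuous and satisfies~\eqref{IDS} and~\eqref{Thouless}. Any solution of~\eqref{Thouless} has a finite logarithmic moment (take $t=i$), so uniqueness follows from (P1).

\emph{Item (3).} Let $t$ be real, take $w=(y_1,y_0)\ne0$, and write $A_t^jw=(y_{j+1},y_j)$. Differentiating $y_{j+1}=(x_j-t)y_j-y_{j-1}$ in $t$, we see that $W_j:=y_{j+1}\dot y_j-y_j\dot y_{j+1}$ satisfies $W_j=W_{j-1}+y_j^2$ and $W_0=0$. Hence $W_m>0$, which says that $A_t^m\hat w$ turns strictly monotonically. Consequently $K_m(E,\hat w)$ differs by at most $1$ from the number of zeros of $y_{m+1}$ in $(-\infty,E]$.

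By~\eqref{dets}, $y_{m+1}=y_1D_{1,m}-y_0D_{2,m}$. If $y_1\ne0$, its zeros are the eigenvalues of $H_m$ with $x_1$ replaced by $x_1-y_0/y_1$. If $y_1=0$, they are the eigenvalues of $H_m$ with the first row and column deleted. They are simple because $W_m>0$. By interlacing, either modification changes the number of eigenvalues in $(-\infty,E]$ by at most $1$. Thus
\[
\bigl|K_m(E,\hat w)-m\,\rho_m((-\infty,E])\bigr|\le2 ,
\]
and (3) follows from (1).
\end{proof}

\end{document}
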